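\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\begin{document}

\catchline{}{}{}{}{}

\title{Regular Gaussian black holes in Rastall gravity:\\ the exact range of couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the values of the Rastall parameter for which a Gaussian matter distribution supports a static, spherical,
asymptotically flat black hole with a smooth center. For positive gravitational coupling $\kappa$, such black holes
exist and obey the weak energy condition if and only if $\kappa\lambda<1/2$. The value $\kappa\lambda=1/2$, used in
earlier work on Gaussian sources, is excluded for every choice of pressures. For $1/4\le\kappa\lambda<1/2$ our solutions
also obey the strong energy condition everywhere. With a different density profile we obtain regular black holes whose
matter obeys all four pointwise energy conditions, for every $0<\kappa\lambda\le 1/4$, however small.
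\end{abstract}

\ccode{PACS numbers: 04.70.Bw, 04.50.Kd, 04.20.Dw}

\tableofcontents

\section{Introduction}

The standard regular black holes (BHs) of General Relativity \cite{Bardeen,Dymnikova,Hayward,Ansoldi}, and among them the
one generated by a Gaussian density \cite{NSS}, have three properties in common:
\begin{itemize}
\item the center is a point of finite curvature;
\item two horizons appear above a minimal mass, and merge in a cold extremal configuration;
\item the source violates the strong energy condition, as it must \cite{Zaslavskii,BLV}.
\end{itemize}
Gaussian sources have been studied in Rastall gravity \cite{Rastall} at the special coupling $\kappa\lambda=1/2$, with
conflicting conclusions. Ma and Zhao \cite{MaZhao} found that the equation of state $p_r=-\rho$ gives a singular BH.
They proposed a second, numerical, solution as a regular BH, and left other couplings as an open problem. Spallucci and
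Smailagic \cite{SS} argued that the first solution is already regular, and stated that regularity persists for all
$\kappa\lambda\neq1/4$.

Later constructions of regular BHs in this theory, or in its generalizations, start from a known regular metric or
deform one \cite{LinQian,Paul,Sharif}. In Ref.~\refcite{Moradpour} a prescribed density is treated in a generalized
model, and the same problem in the original theory is postponed. The recent perfect fluid BHs of finite curvature
\cite{Tomikawa} require phantom matter when the density is positive.

Here we treat all values of $k\equiv\kappa\lambda$, with $\kappa>0$, and prove the following.
\begin{enumerate}
\item \emph{A regular Gaussian BH obeying the weak energy condition exists if and only if $k<1/2$.} It exists for every
mass above a threshold $M_0(k)$ and has exactly two horizons. Its metric is given in closed form, apart from an
arbitrarily small inner core when $k>0$.
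\item \emph{At $k=1/2$ no regular BH has non-negative density, whatever the pressures.} Thus neither of the solutions of
Refs.~\refcite{MaZhao} and \refcite{SS} is a regular BH.
\item \emph{A regular BH obeying both the weak and the strong energy conditions exists if and only if $0<k<1/2$.} For
$1/4\le k<1/2$ the Gaussian BHs have this property.
\item \emph{For every $0<k\le1/4$ there are regular BHs obeying the null, weak, strong and dominant energy conditions
everywhere.} There are none for $k\le0$ or $k\ge1/3$.
\end{enumerate}
In Sect.~\ref{sec:rastall} we set up the field equations and prove the non-existence statements. In
Sect.~\ref{sec:gauss} we build the Gaussian BHs and study their horizons, core, pressures and temperature.
Section~\ref{sec:all} contains the solutions of item (4), and Sect.~\ref{sec:end} collects the results and their limits.

\section{Rastall gravity and the energy conditions}
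\label{sec:rastall}

The field equations of the theory are
\begin{equation}
G_{\mu\nu}+k\,g_{\mu\nu}R=\kappa\,T_{\mu\nu}\ ,\qquad k\equiv\kappa\lambda\ . \label{field}
\end{equation}
The law $T^{\mu\nu}{}_{;\nu}=\lambda R^{,\mu}$ follows from them by the Bianchi identity. The Newtonian limit gives
$\kappa=8\pi G_N(4k-1)/(6k-1)$, which is positive for $k<1/6$ and for $k>1/4$ \cite{Rastall,MaZhao}. We keep $\kappa$ as an
arbitrary positive constant, so that no value of $k$ has to be omitted.

For $k\ne1/4$, Eq.~(\ref{field}) is Einstein's equation for a redefined, conserved, source \cite{LH,Visser}. As in
Refs.~\refcite{MaZhao} and \refcite{SS}, the words density and pressure always refer to $T_{\mu\nu}$, and so do our energy
conditions.

Let $u^\mu$ be any unit timelike vector. Let $\rho=T_{\mu\nu}u^\mu u^\nu$, and let $\Pi=T^\mu{}_\mu+\rho$ be the sum of the
three pressures seen by $u^\mu$. Define
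\begin{equation}
\epsilon\equiv G_{\mu\nu}u^\mu u^\nu\ ,\qquad \sigma\equiv 2R_{\mu\nu}u^\mu u^\nu\ ,\qquad Z\equiv\kappa\,(3\rho+\Pi)\ .
\end{equation}
Then $R=2\epsilon-\sigma$, and Eq.~(\ref{field}) together with its trace gives
\begin{eqnarray}
&& Z=2\epsilon+\sigma\ ,\qquad \kappa\rho=\epsilon-kR=(1-4k)\,\epsilon+kZ\ , \label{rho}\\
&& \kappa\,(\rho+\Pi)=Z-2\kappa\rho=4k\,\epsilon+(1-2k)\,\sigma\ . \label{sec}
\end{eqnarray}

We consider line elements
\begin{equation}
ds^2=-e^{2\delta}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2\ ,\qquad f=1-\frac{\mu(r)}{r}\ . \label{metric}
\end{equation}
We call (\ref{metric}) a \emph{regular BH} if
\begin{itemize}
\item $\mu/r^3$ and $\delta$ are smooth functions of $r^2$ for $0\le r<\infty$;
\item $\delta\to0$, and $\mu$ has a finite limit $2G_NM_{ADM}$, as $r\to\infty$;
\item $f$ has at least one zero.
\end{itemize}
The metric is then smooth at the center in Cartesian coordinates, and smooth across the horizons in
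Eddington--Finkelstein coordinates.

Write $T^\mu{}_\nu={\rm Diag}(-\rho,p_r,p_\perp,p_\perp)$ and $G^\mu{}_\nu={\rm Diag}(-\epsilon,P,P_\perp,P_\perp)$, and set
\begin{equation}
n\equiv\epsilon+P=\kappa(\rho+p_r)\ ,\qquad n_\perp\equiv\epsilon+P_\perp=\kappa(\rho+p_\perp)\ .
\end{equation}
Then $Z=n+2n_\perp$ and $\sigma=n+2P_\perp$. With these definitions Eqs.~(\ref{rho}) and (\ref{sec}) also hold where $f<0$.
For the metric (\ref{metric}) one has
\begin{equation}
\epsilon=\frac{\mu'}{r^2}\ ,\qquad n=\frac{2f\delta'}{r}\ ,\qquad
\sigma=\frac{e^{-\delta}}{r^2}\left[\,r^2e^{-\delta}\left(e^{2\delta}f\right)'\,\right]'\ , \label{comp}
\end{equation}
and the Bianchi identity reads
\begin{equation}
P'=\frac{Z-3n}{r}-n\,\Phi'\ ,\qquad \Phi'\equiv\delta'+\frac{f'}{2f}=\frac{\mu+r^3P}{2r(r-\mu)}\ . \label{bianchi}
\end{equation}
Once $\rho$ is prescribed, only the second of Eqs.~(\ref{rho}) restricts the metric. The other field equations give the
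pressures.

The null energy condition (NEC) is $n\ge0$, $n_\perp\ge0$. The weak condition (WEC) adds $\rho\ge0$, the strong condition
(SEC) adds $\rho+\Pi\ge0$, and the dominant condition (DEC) adds $\rho\ge p_r$ and $\rho\ge p_\perp$. All the solutions
below have $p_r=-\rho$ wherever $f\le0$, so these inequalities keep their form between the horizons.

\subsection{Couplings with no regular black hole}
\label{sec:nogo}

Eliminating $\epsilon$ from Eq.~(\ref{rho}), we can write $\sigma$ in three equivalent ways:
\begin{eqnarray}
(4k-1)\,\sigma&=&2\kappa\rho+(2k-1)\,Z\ , \label{id1}\\
(1-4k)\,\sigma&=&\kappa\,(\rho+\Pi)-2k\,Z\ , \label{id2}\\
3\,(4k-1)\,\sigma&=&\kappa\,(3\rho-\Pi)+2\,(3k-1)\,Z\ . \label{id3}
\end{eqnarray}
Each of the four energy conditions implies $Z\ge0$. Therefore $\sigma\ge0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k\ge1/2$ and the WEC holds;
\item[(b)] $k=1/2$ and $\rho\ge0$, with arbitrary pressures;
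\item[(c)] $k\le0$ and the SEC holds;
\item[(d)] $k\ge1/3$ and the DEC holds.
\end{enumerate}
We now apply Zaslavskii's Tolman mass argument \cite{Zaslavskii}. Suppose that $f$ has a first zero $r_-$, and that
$\sigma\ge0$ for $r<r_-$. By Eq.~(\ref{comp}) the function $r^2e^{-\delta}(e^{2\delta}f)'$, which vanishes at the center,
does not decrease. Hence $e^{2\delta}f\ge e^{2\delta(0)}>0$ up to $r_-$, a contradiction. \emph{There is no regular BH in
cases} (a)--(d). Only two continuous derivatives of the metric were used.

Equations (\ref{id1})--(\ref{id3}) hold for every observer in every space-time. In cases (a), (c) and (d) the timelike
convergence condition therefore holds without any symmetry. By the Hawking--Penrose theorem \cite{HP}, a space-time which
in addition satisfies the generic condition, has no closed timelike curves and contains a closed trapped surface is
causally geodesically incomplete.

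Case (b) decides the disagreement recalled in the Introduction. The metric of Ref.~\refcite{SS} has $\delta=0$ and
$f(0)=1-2G_NM/\sqrt\pi\,l_0$, where $M$ and $l_0$ are the mass and width of the source. Its Kretschmann scalar is at least
$4(1-f)^2/r^4$, which diverges at the origin and cannot be changed by a rescaling of coordinates. On this point
Ref.~\refcite{MaZhao} is right. However, case (b) applies to the second solution of Ref.~\refcite{MaZhao} as well: it cannot
have both a regular center and a regular horizon. Indeed, the examples plotted there have $G_NM<0.7\,l_0$, while their
function $g^{rr}$ is that of Ref.~\refcite{NSS}, which has no zero below $G_NM\simeq1.9\,l_0$.

\section{Gaussian BHs for $\kappa\lambda<1/2$}
\label{sec:gauss}

The density is now
\begin{equation}
\rho=\rho_0\,e^{-z}\ ,\qquad z\equiv\frac{r^2}{4l_0^2}\ ,\qquad \rho_0\equiv\frac{M}{(4\pi l_0^2)^{3/2}}\ . \label{gauss}
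\end{equation}
For $k\ne0$ we use the abbreviations
\begin{equation}
s\equiv4-\frac1k\ ,\qquad q\equiv\frac{\kappa\rho}{k}\ ,
\end{equation}
so that the field equation (\ref{rho}) becomes $Z=q+s\epsilon$. Note that $s>4$ for $k<0$, and $s<2$ for $0<k<1/2$.

We start from the equation of state $p_r=-\rho$. Then $n=0$, we can take $\delta=0$, and Eq.~(\ref{bianchi}) gives
$Z=-r\epsilon'$. The problem reduces to the linear equation
\begin{equation}
k\,r\epsilon'=(1-4k)\,\epsilon-\kappa\rho\ . \label{ode}
\end{equation}
It is solved, for $r>0$, by
\begin{equation}
\epsilon_*(r)=\kappa\int_0^\infty d\tau\;\rho\left(re^{k\tau}\right)e^{-(1-4k)\tau}\ , \label{epsint}
\end{equation}
as one checks by writing $kr\,\partial_r\,\rho(re^{k\tau})=\partial_\tau\,\rho(re^{k\tau})$ and integrating by parts. In
particular $\epsilon_*>0$ and $\epsilon_*'<0$. For $k=0$ we have $\epsilon_*=\kappa\rho$. Otherwise the substitution
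$y=ze^{2k\tau}$ gives upper and lower incomplete gamma functions:
\begin{equation}
\epsilon_*=\frac{\kappa\rho_0}{2|k|}\,z^{-s/2}\times\left\{
\begin{array}{ll}
\Gamma(s/2\,;z)\ ,&\quad k>0\ ,\\[2pt]
\gamma(s/2\,;z)\ ,&\quad k<0\ .
\end{array}\right. \label{epsgamma}
\end{equation}
At large $r$, $\epsilon_*$ decays faster than any power if $k\ge0$, and as $r^{-s}$ if $k<0$. At small $r$, it tends to
$\kappa\rho_0/(1-4k)$ if $k<1/4$, grows logarithmically if $k=1/4$, and grows as $r^{-s}$ if $k>1/4$. Hence
\begin{equation}
\lim_{r\to0}r^2\epsilon_*=0\ ,\qquad \lim_{r\to\infty}r^3\epsilon_*=0\qquad\hbox{for all } k<1/2\ . \label{limits}
\end{equation}
Let $\mu_*=\int_0^r\epsilon_*r^2dr$. Multiplying Eq.~(\ref{ode}) by $r^2$ and integrating, we obtain the metric function
\begin{equation}
f_*=1-\frac{\mu_*}{r}=1-\frac{1}{1-k}\left[\,\frac{\kappa M}{4\pi r}\,\frac{\gamma(3/2\,;z)}{\Gamma(3/2)}
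+k\,r^2\epsilon_*\,\right]\ , \label{fstar}
\end{equation}
with $\mu_*(\infty)=\kappa M/4\pi(1-k)$. For $k=0$ this is the BH of Ref.~\refcite{NSS}. For $k=1/2$ and $\kappa=4\pi G_N$ it
becomes $f_*=1-2G_NM\,{\rm erf}(\sqrt z)/r$, the solution of Refs.~\refcite{MaZhao} and \refcite{SS}, for which the first limit in
Eq.~(\ref{limits}) fails. From now on $k<1/2$.

\subsection{Horizons and minimal mass}
\label{sec:hor}

The logarithmic slope $\alpha\equiv-r\epsilon_*'/\epsilon_*$ is strictly increasing. For $k=0$ it equals $2z$. For $k\ne0$,
Eqs.~(\ref{ode}) and (\ref{epsint}) give
\begin{equation}
\alpha=s+\frac{1}{k}\,\frac{\kappa\rho}{\epsilon_*}\ ,\qquad
\frac{\epsilon_*}{\kappa\rho}=\int_0^\infty d\tau\,\exp\left[-z\left(e^{2k\tau}-1\right)-(1-4k)\tau\right]\ , \label{ratio}
\end{equation}
and the integral decreases with $z$ for $k>0$ and increases for $k<0$. In view of Eq.~(\ref{limits}), it follows that
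$r^2\epsilon_*$ rises from zero to a single maximum and then falls back to zero.

Now let $F_*=\mu_*/r=1-f_*$. It satisfies
\begin{equation}
r^2F_*'=r^3\epsilon_*-\mu_*\ ,\qquad \left(r^2F_*'\right)'=r\left(r^2\epsilon_*\right)'\ .
\end{equation}
So $r^2F_*'$ starts from zero, increases, and then decreases to $-\mu_*(\infty)<0$. It changes sign once, at a radius
$r_0>0$. Thus $F_*$, which vanishes at both ends, has a single maximum. As $F_*$ is proportional to $M$, the radius $r_0$ does
not depend on $M$, and we may write $F_*(r_0)=M/M_0$. At $M=M_0$ one has $\mu_*=r_0^3\epsilon_*=r_0$, and Eq.~(\ref{fstar})
yields
\begin{equation}
M_0=\frac{4\pi(1-2k)\,r_0}{\kappa}\,\frac{\Gamma(3/2)}{\gamma(3/2\,;r_0^2/4l_0^2)}\ . \label{M0}
\end{equation}
\emph{The function $f_*$ has two simple zeros for $M>M_0$, one double zero for $M=M_0$, and none for $M<M_0$.}

This also explains the single horizon at $k=1/2$. When that horizon is present, $f_*(r)<0$ for all small $r>0$. Since
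$f_*(r)$ is continuous in $k$ at fixed $r$, $\kappa$ and $M$, the inner horizon shrinks to the origin as $k\to1/2$.

\subsection{The smooth inner core}
\label{sec:core}

For $k\le0$ the integral (\ref{epsint}) can be differentiated any number of times with respect to $r^2$, down to $r=0$.
Thus (\ref{fstar}) is already a regular BH for $M\ge M_0$, with a de Sitter core of cosmological constant
$\kappa\rho_0/(1-4k)$. For $0<k<1/4$ the same core is present and the curvature is bounded, but the metric has only
finitely many derivatives at the center.

For $k\ge1/4$ the equation of state $p_r=-\rho$ cannot hold everywhere in a regular BH. At $k=1/4$ every solution of
Eq.~(\ref{ode}) is unbounded. For $k>1/4$ the only bounded one is $\epsilon=-r^{-s}\int_0^rq\,r^{s-1}dr<0$, for which
$f>1$.

Relaxing $p_r=-\rho$ at fixed Gaussian density is the idea behind the ``dirty'' BHs of Ref.~\refcite{dirty}, and it was
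brought to Rastall gravity in Ref.~\refcite{MaZhao}. We relax it only inside a small radius $a$, and show that this produces
a smooth center for every $0<k<1/2$.

Fix a smooth function $\eta_0(\xi)$ with values in $[0,1/3]$, equal to $1/3$ for $\xi\le1/2$ and to $0$ for $\xi\ge1$. Set
$\eta=\eta_0(r/a)$ and impose
\begin{equation}
\rho+p_r=\eta\,(3\rho+p_r+2p_\perp)\ ,\qquad\hbox{that is,}\qquad n=\eta Z\ . \label{eos}
\end{equation}
The fluid is isotropic for $r\le a/2$, and has $p_r=-\rho$ for $r\ge a$. Combining Eq.~(\ref{eos}) with $Z=q+s\epsilon$ and
$\epsilon=n-P$, we get
\begin{equation}
Z=\frac{q-sP}{1-s\eta}\ ,\qquad \epsilon=\eta Z-P\ , \label{alg}
\end{equation}
where $1-s\eta>1/3$ because $s<2$. We have to solve
\begin{equation}
P'=\frac{1-3\eta}{r}\,Z-\eta Z\,\Phi'\ ,\qquad \mu=\int_0^r\epsilon\,r^2dr\ ,\qquad P(a)=-\epsilon_*(a)\ , \label{bvp}
\end{equation}
with $\Phi'$ given by the last expression in Eq.~(\ref{bianchi}). Given a solution with $f>0$ on $[0,a]$, define $\delta$ by
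$\delta'=rn/2f$ for $r\le a$ and $\delta=0$ for $r\ge a$. The resulting metric has $G^t{}_t=-\epsilon$ and $G^r{}_r=P$. By the
Bianchi identity its $n+2n_\perp$ is the $Z$ of Eq.~(\ref{alg}), so it solves the field equations with the density
(\ref{gauss}).

\emph{Existence.} Put
\begin{equation}
r=a\xi\ ,\qquad B\equiv\epsilon_*(a)+q(0)\ ,\qquad \nu\equiv a^2B\ ,
\end{equation}
and let a hat denote division by $B$. By Eq.~(\ref{limits}), $\nu\to0$ as $a\to0$. This is where $k<1/2$ is essential. In
terms of $\hat m(\xi)=\int_0^1\hat\epsilon(\xi\tau)\,\tau^2d\tau$ we have $f=1-\nu\xi^2\hat m$, and Eq.~(\ref{bvp}) becomes
\begin{equation}
\frac{d\hat P}{d\xi}=b\,(\hat q-s\hat P)-\nu\,{\cal N}\ ,\qquad b\equiv\frac{1-3\eta_0}{\xi\,(1-s\eta_0)}\ ,\qquad
{\cal N}\equiv\frac{\xi\,\eta_0\,\hat Z\,(\hat m+\hat P)}{2\,(1-\nu\xi^2\hat m)}\ .
\end{equation}
The function $b\ge0$ is smooth, since it vanishes for $\xi\le1/2$. With $E(\xi,\xi')=\exp(s\int_\xi^{\xi'}b)$, an equivalent
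form is
\begin{equation}
\hat P(\xi)=-E(\xi,1)\,\hat\epsilon_*(1)-\int_\xi^1d\xi'\,E(\xi,\xi')\,b\,\hat q
+\nu\int_\xi^1d\xi'\,E(\xi,\xi')\,{\cal N}\ . \label{fix}
\end{equation}
Both $\hat q$ and $\hat\epsilon_*(1)=\epsilon_*(a)/B$ lie between $0$ and $1$. So the sum of the first two terms is bounded by
a constant $K$ which depends only on $s$ and $\eta_0$.

Consider the ball $\sup|\hat P|\le K+1$ in $C[0,1]$. On it, $\hat Z$, $\hat\epsilon$ and $\hat m$ are affine in $\hat P$, with
bounds and Lipschitz constants independent of $a$. For small $\nu$ we then have $f\ge1/2$, and ${\cal N}$ is bounded and
Lipschitz, again uniformly in $a$. Hence, for small $a$, the right-hand side of Eq.~(\ref{fix}) maps the ball into itself and
is a contraction. Its fixed point solves Eq.~(\ref{bvp}).

\emph{Smoothness.} For $r\ge a$ the equation is $rP'=q-sP$, so the solution continues as $P=-\epsilon_*$. Away from $r=0$ we
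are solving ordinary differential equations with smooth coefficients, so nothing happens at $r=a$. For $r\le a/2$, with
$m=\mu/r^3=\int_0^1\epsilon(r\tau)\,\tau^2d\tau$,
\begin{equation}
\frac{dP}{d(r^2)}=-\frac{Z\,(m+P)}{12\,(1-r^2m)}\ .
\end{equation}
If $P$ has $j$ continuous derivatives with respect to $r^2$, so do $Z$, $\epsilon$ and $m$, and then $P$ has $j+1$. By
induction $P$, $\mu/r^3$ and $\delta$ are smooth functions of $r^2$.

\emph{Horizons.} Outside the core the metric is explicit:
\begin{equation}
\delta=0\ ,\qquad f=f_*-\frac{C}{r}\ ,\qquad C\equiv\mu(a)-\mu_*(a)\qquad(r\ge a)\ . \label{outer}
\end{equation}
Since $\mu(a)/a=O(\nu)$ and $\mu_*(a)/a\to0$, we have $C/a\to0$ as $a\to0$. The ADM mass is given by
$2G_NM_{ADM}=\kappa M/4\pi(1-k)+C$.

Let $M>M_0$, and take $a<r_0$ so small that $f(r_0)=1-M/M_0-C/r_0<0$ and $r^2\epsilon_*<1$ for $r\le a$. On $r\ge a$ we have
$(rf)'=1-r^2\epsilon_*$. By Sect.~\ref{sec:hor}, the function $rf$ starts from a positive value, increases, decreases to a
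negative minimum, and then increases to infinity. It therefore has exactly two zeros $a<r_-<r_+$, both simple.
\emph{For every $0<k<1/2$, every $M>M_0$ and all sufficiently small $a$, the solution is a regular BH with two horizons.}

\subsection{Pressures and energy conditions}
\label{sec:press}

Wherever $\epsilon=\epsilon_*$ and $n=0$, that is for all $r$ if $k\le0$ and for $r\ge a$ if $k>0$, the pressures are
\begin{equation}
p_r=-\rho\ ,\qquad p_\perp=-\rho-\frac{r\epsilon_*'}{2\kappa}\ .
\end{equation}
As $\epsilon_*'<0$, the WEC holds there.

In the core let $Y=q-sP=(1-s\eta)Z$. From Eq.~(\ref{bvp}),
\begin{equation}
Y'+c\,Y=q'\le0\ ,\qquad c\equiv\frac{s}{1-s\eta}\left[\frac{1-3\eta}{r}-\eta\,\Phi'\right]\ ,
\end{equation}
where $c$ is continuous on $[0,a]$. So $Y\exp\int_0^rc\,dr$ does not increase. It is positive at $r=a$, where
$Y=-a\epsilon_*'(a)$, and therefore positive on the whole core. Hence $n=\eta Z\ge0$ and $n_\perp=(1-\eta)Z/2>0$.
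\emph{The WEC holds everywhere, for all $k<1/2$.} Together with cases (a) and (b) of Sect.~\ref{sec:nogo}, this proves items
(1) and (2) of the Introduction.

Now let $1/4\le k<1/2$, so that $s\ge0$. Equation (\ref{sec}) gives
\begin{equation}
\kappa\,(\rho+\Pi)=\left(\frac1k-2\right)\kappa\rho+s\,\epsilon\ ,
\end{equation}
which is positive if $\epsilon\ge0$. Outside the core $\epsilon=\epsilon_*>0$. Inside, we use the fact that
$\epsilon_*(a)\to\infty$ as $a\to0$ for these couplings. Then $\hat q\to0$ and $\hat\epsilon_*(1)\to1$, and Eq.~(\ref{fix})
shows that $\hat P$ converges uniformly to $-E(\xi,1)\le-1$. Thus $\epsilon=n-P>0$ for small $a$. \emph{For $1/4\le k<1/2$ the
Gaussian BH obeys the SEC everywhere, including the center.}

In the same range, for $r\ge a$,
\begin{equation}
\kappa\,(\rho-p_\perp)=2\kappa\rho-\frac Z2=\frac s2\,(\kappa\rho-\epsilon_*)\ .
\end{equation}
Inserting $e^{2k\tau}-1\ge2k\tau$ in Eq.~(\ref{ratio}), we find $\epsilon_*/\kappa\rho\le1/(2kz+1-4k)\le1$ for $z\ge2$. So the
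DEC holds for $r\ge2\sqrt2\,l_0$, and a BH with $r_+\ge2\sqrt2\,l_0$ obeys all four conditions on and outside its event
horizon. In General Relativity the Gaussian BH has $p_\perp=(z-1)\rho$, and it violates the DEC exactly for $r>2\sqrt2\,l_0$.

At $k=1/4$ we have $Z=4\kappa\rho$, so that $n$ and $n_\perp$ never exceed $2\kappa\rho$. In this case the Gaussian BH obeys all
four conditions everywhere.

\subsection{Temperature and remnant}

Since $\delta=0$ at the event horizon, the Hawking temperature is
\begin{equation}
T_H=\frac{f'(r_+)}{4\pi}=\frac{1}{4\pi r_+}\left[\,1-r_+^2\,\epsilon_*(r_+)\,\right]\ . \label{TH}
\end{equation}
It is positive when the two horizons are distinct. For the metric (\ref{fstar}) it tends to zero as $M\to M_0$, while
$r_+\to r_0>0$.

The smooth core preserves this cold configuration. Fix $M_1<M_0<M_2$. The hatted data in Eq.~(\ref{fix}) do not depend on
$M$, and $\nu$ is proportional to $M$. So one small value of $a$ serves for all $M\in[M_1,M_2]$, and the solution depends
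continuously on $M$. By Eq.~(\ref{outer}), the infimum of $f$ is positive at $M_1$ and negative at $M_2$ when $a$ is small.
At some intermediate mass $f$ therefore has a double zero and $T_H=0$. As $M_1$ and $M_2$ are arbitrary, this mass tends to
$M_0$ when $a\to0$. The zero temperature remnant is thus an extremal BH of finite area, in contrast with the vanishing
horizon found at $k=1/2$ \cite{MaZhao,SS}.

\section{Regular BHs obeying all the energy conditions}
\label{sec:all}

It is known that modified field equations can separate the energy conditions from the convergence conditions
\cite{Burger}. In the present case Eq.~(\ref{sec}) shows that, for $0<k<1/2$, the SEC tolerates a small repulsion,
$\sigma\ge-4k\epsilon/(1-2k)$. We now let such a repulsion act over a long range of radii, until it produces an inner
horizon. The density is no longer Gaussian.

Let $0<k\le1/4$ and $\beta\equiv2k\le1/2$. Choose a length $a$ and a smooth function $w(r)$ with $\beta\le w\le2$, such that
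$w=2$ for $r\le a/2$ and $w=\beta$ for $r\ge a$. For $r\le r_1\equiv4^{1/\beta}a$ define
\begin{equation}
F\equiv1-f=\frac12\exp\int_a^r\frac{w\,dr}{r}\ . \label{Fdef}
\end{equation}
Set $\delta=0$ for $r\ge a$, and
\begin{equation}
h\equiv r\delta'=\frac{(w-\beta)\,F}{2\,(1-F)}\qquad(r\le a)\ . \label{hdef}
\end{equation}
For $r\le a$ we have $F\le1/2$, and so $0\le h\le1$. Near the origin $F$ is a multiple of $r^2$, and the center is smooth.

For $a\le r\le r_1$ the metric is a power law, of the type studied in Ref.~\refcite{HD}. There $\epsilon=(1+\beta)F/r^2$, and
the slope $\alpha=-r\epsilon'/\epsilon$ equals $2-\beta$. We continue $\epsilon$ beyond $r_1$ with a smooth non-decreasing
slope $\alpha$, equal to $2-\beta$ near $r_1$ and to $4$ for $r\ge2r_1$, and we determine $\mu$ from $\mu'=r^2\epsilon$. For
$r\ge2r_1$ the metric is then exactly Reissner--Nordstr\"om.

The inner horizon lies at $r_-=2^{1/\beta}a$. At $r_1$ we have $f=-1$ and $r^2\epsilon>1$. Beyond $r_1$, the function
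$r^2\epsilon$ crosses the value $1$ only once, so $rf$ first decreases and then increases to infinity. There is therefore
exactly one more horizon, and we have a regular BH. Its source is defined by Eq.~(\ref{field}).

To check the DEC we use the identity
\begin{equation}
\kappa\,(\rho-p_i)=\epsilon-P_i-2kR=\left(\frac\sigma2-P_i\right)+\left(\frac12-2k\right)R\ , \label{dec}
\end{equation}
where $P_i$ stands for $P$ or $P_\perp$, and $\sigma/2-P_\perp=n/2$. It is then enough to show that the five quantities
\begin{equation}
n\ ,\qquad n_\perp\ ,\qquad \rho+\Pi\ ,\qquad R\ ,\qquad \sigma/2-P
\end{equation}
are non-negative. Indeed, Eq.~(\ref{dec}) then gives $\rho\ge p_i$, and together with the NEC this gives $\rho\ge0$.

For $r\le a$, Eqs.~(\ref{Fdef}) and (\ref{hdef}) imply $re^{-2\delta}(e^{2\delta}f)'=-\beta F$. From Eq.~(\ref{comp}),
\begin{equation}
r^2\epsilon=(1+w)F\ ,\qquad r^2n=(w-\beta)F\ ,\qquad r^2\sigma=-\beta\,(1+w+h)F\ .
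\end{equation}
So $n\ge0$ and $R=2\epsilon-\sigma>0$. Using $\beta\le1/2$, $w\le2$ and $h\le1$, we also find
\begin{eqnarray}
2r^2n_\perp&=&\left[\,2+w-\beta\,(w+h)\,\right]F>0\ ,\\
\kappa r^2(\rho+\Pi)&=&\beta\left[\,2\,(1+w)-(1-\beta)(1+w+h)\,\right]F>0\ ,\\
r^2\left(\frac\sigma2-P\right)&=&\left[\,1+\beta-\frac\beta2\,(1+w+h)\,\right]F\ge(1-\beta)F>0\ .
\end{eqnarray}
The inequalities extend to $r=0$ by continuity.

For $r\ge a$ we have $n=0$, $\sigma=(\alpha-2)\,\epsilon$ and $2-\beta\le\alpha\le4$. Thus
\begin{eqnarray}
&& n_\perp=\frac\sigma2-P=\frac{\alpha\,\epsilon}{2}>0\ ,\qquad R=(4-\alpha)\,\epsilon\ge0\ ,\\
&& \kappa\,(\rho+\Pi)=\left[\,2\beta+(1-\beta)(\alpha-2)\,\right]\epsilon\ge\beta\,(1+\beta)\,\epsilon>0\ .
\end{eqnarray}
\emph{All four energy conditions hold everywhere.} Combined with Sect.~\ref{sec:press} and with cases (a), (c) and (d) of
Sect.~\ref{sec:nogo}, this proves items (3) and (4) of the Introduction.

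The ratio $r_-/a=2^{1/(2k)}$ diverges as $k\to0$, consistently with the absence of such BHs in General Relativity. There is
no conflict with the Hawking--Penrose theorem, because $\sigma<0$ for $r\le r_-$.

\section{Conclusions}
\label{sec:end}

For $\kappa>0$, the existence of static, spherical, regular BHs in Rastall gravity is summarized below. The letter G means
that the density can be taken Gaussian.

\begin{center}
\begin{tabular}{lccc}
\hline
coupling & WEC & WEC and SEC & all four conditions\\
\hline
$k\le0$ & yes (G) & no & no\\
$0<k<1/4$ & yes (G) & yes & yes\\
$k=1/4$ & yes (G) & yes (G) & yes (G)\\
$1/4<k<1/3$ & yes (G) & yes (G) & not decided\\
$1/3\le k<1/2$ & yes (G) & yes (G) & no\\
$k\ge1/2$ & no & no & no\\
\hline
\end{tabular}
\end{center}

The expectation of Ref.~\refcite{SS}, that a Gaussian source gives a regular BH with a cold remnant, is thus correct for
$\kappa\lambda<1/2$, although with two horizons instead of one. It fails at $\kappa\lambda=1/2$, and also at every larger
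coupling if the matter obeys the WEC. Moreover, any positive Rastall parameter up to $1/4$ removes the conflict between a
regular center and the pointwise energy conditions.

These statements concern the Rastall source $T_{\mu\nu}$. The conserved source of Ref.~\refcite{Visser} still violates the SEC
in the core. Our fluids are phenomenological, and we have not studied their stability or that of the inner horizon. Besides
the undecided entry in the table, we leave open whether a Gaussian density can obey the SEC for $0<k<1/4$. We also leave
open the case $\kappa<0$, which the Newtonian normalization requires for $1/6<k<1/4$.

\end{document}
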